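\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ModR}{\hbox{{\rm Mod-}}R}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\TD}{\mathcal{T}_{\mathcal D}}
\newcommand{\GD}{\mathcal{G}_{\mathcal D}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\DP}{\mathcal{DP}}
\newcommand{\PGF}{\mathcal{PGF}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\cf}{cf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

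\begin{document}
\title[Reduced products and Gorenstein projective modules]
{Reduced products and large cardinals for Gorenstein projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gorenstein projective module, Ding projective module, complete
cotorsion pair, deconstructible class, reduced product, stationary reflection}
\subjclass[2020]{16E30 (primary), 18G25, 03E55, 03E75 (secondary)}

\begin{abstract}
\v Saroch and \v S\v tov\'\i\v cek proved that, over any ring, the projectively
coresolved Gorenstein flat modules form the left-hand class of a cotorsion pair
generated by a set. We generalize their theorem in ZFC, replacing its definable
test class by any class which contains the projectives and is closed under
products and $\lambda$-directed colimits. For Gorenstein projective and Ding
projective modules, we obtain complete cotorsion pairs over every ring from a
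proper class of $(\kappa+2)$-strong cardinals; earlier proofs needed strongly
compact cardinals or more. Finally, we exhibit a commutative coherent ring over
which, if $V=L$, the Gorenstein projective cotorsion pair is not generated by a
set. Modulo large cardinals, deconstructibility of the class of Gorenstein
projective modules is therefore independent of ZFC.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is concerned with two properties which one would like the class $\GP$
of Gorenstein projective modules to have over an arbitrary ring:
\begin{enumerate}
\item the cotorsion pair $(\GP,\GP^\perp)$ is generated by a set, and
\item this cotorsion pair is complete.
\end{enumerate}
The first property implies the second, and the known general proofs of (2) pass
through (1). We show that the two have different set-theoretic strength. The main
results are Theorems~\ref{t:criterion}, \ref{t:complete} and~\ref{t:noset} and
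their corollaries.

\smallskip

Our point of departure is the work \cite{SS} of \v Saroch and
\v S\v tov\'\i\v cek. They established both properties, in ZFC and for all rings,
for the cotorsion pairs given by Gorenstein flat modules, by Gorenstein injective
modules, and by the class $\PGF\subseteq\GP$ of projectively coresolved
Gorenstein flat modules. This left open the case of $\GP$ itself. Hua, Li and
Zhang \cite{HLZ} have recently shown that $\PGF=\GP$ for algebras finite over a
commutative noetherian ring, but Zhang \cite{Zh} found a commutative coherent
ring where the inclusion is strict. For general rings, (1) and (2) were derived
by Cort\'es-Izurdiaga and \v Saroch \cite{CS} from a proper class of strongly
compact cardinals. Cox \cite{Cox} derived them from Vop\v enka's principle for
all relative versions of $\GP$, including the class $\DP$ of Ding projective
modules.

\smallskip

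We first extend the theorem of \cite{SS} on $\PGF$ without extra axioms. That
class is obtained by testing acyclic complexes of projective modules against the
definable closure of the ring. We prove that the test class need only contain the
projective modules and be closed under products and $\lambda$-directed colimits
for some $\lambda$ (Corollary~\ref{c:zfc}). This follows from a necessary and
sufficient condition for generation by a set in terms of reduced products.

Next, we show that $\GP$ and $\DP$ are left-hand classes of complete cotorsion
pairs over every ring if there is a proper class of $(\kappa+2)$-strong
cardinals. In consistency strength this hypothesis lies below a single strong
cardinal, and so far below those of \cite{CS,Cox}. The precovers are constructed
as inverse limits, and no generating set is involved.

A generating set, in fact, need not exist. We construct a commutative coherent
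ring of cardinality $\aleph_\omega$ over which (1) fails as soon as Jensen's
principle $\square_\nu$ holds for arbitrarily large $\nu$. Thus the full
conclusion of the theorems in \cite{SS} cannot be proved for $\GP$ in ZFC, and
some large cardinal hypothesis is necessary in the deconstructibility theorems of
\cite{CS,Cox}. It also follows that, consistently, (2) holds for all rings while
(1) does not. Whether (2) is a theorem of ZFC is \emph{not} decided here.

\smallskip

The counterexample builds on two recent constructions. Dai and Hu
\cite[\S4.1]{DH} used an infinite tensor product of algebras of cardinalities
$\aleph_0,\aleph_1,\dots$ to make all $\Ext$ groups into a von Neumann regular
ring $B$ vanish, and our base ring is a variant of theirs. The passage from $B$
to totally acyclic complexes over $B[x,y]/(x,y)^2$ is due to Zhang \cite{Zh}. The
new point is that, with the ring kept fixed, the tensor factors of the module can
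be exchanged for reduced powers by arbitrarily complete filters
(Proposition~\ref{p:transfer} and Lemma~\ref{l:depth}).

\smallskip

Section~\ref{sec:tools} fixes the notation and reduces approximations of modules
to those of complexes. Section~\ref{sec:zfc} contains the ZFC results and
Section~\ref{sec:complete} the completeness theorem. In Section~\ref{sec:noset}
we deduce the negative results from Proposition~\ref{p:key}, whose proof occupies
Sections~\ref{sec:set} and~\ref{sec:mod}. Two standard constructions are recalled
in the appendix.

\section{Totally acyclic complexes and general tools}
\label{sec:tools}

Let $R$ be an associative unital ring and put $\rho=|R|+\aleph_0$. Modules are
right modules, and are identified with cochain complexes concentrated in
degree~$0$. We write $\mathcal P_0$ and $\FL$ for the classes of projective and
flat modules. The cardinality $|Y|$ of a complex is that of the disjoint union of
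its components, so it is infinite. For complexes, $\Hom_R(P,Y)$ denotes the total
Hom complex.

For a class $\C$ of modules or of complexes, $\C^\perp$ and ${}^\perp\C$ are its
$\Ext^1$-orthogonals in the respective abelian category. A \emph{special
$\C$-precover} is an epimorphism with domain in $\C$ and kernel in $\C^\perp$. A
cotorsion pair is \emph{generated by a set} if its right-hand class is
$\clS^\perp$ for a set $\clS$. We call $\C$ \emph{$\mu$-deconstructible} if each
member of $\C$ has a filtration (a continuous well-ordered exhaustive chain of
subobjects starting with $0$) whose consecutive factors lie in $\C$ and have
cardinality $\le\mu$. It is \emph{deconstructible} if this holds for some $\mu$.
For the remaining terminology see \cite{GT}.

We use the Eklof Lemma and its dual \cite[Lemmas 6.2 and 6.37]{GT}, which hold
for complexes as well as for modules. The former says that ${}^\perp\C$ is closed
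under filtrations. The latter says that if $(W_\alpha\mid\alpha\le\sigma)$ is a
continuous inverse system, $W_0=0$, and each $W_{\alpha+1}\to W_\alpha$ is onto
with kernel in $\C^\perp$, then $W_\sigma\in\C^\perp$. Here \emph{continuous}
means that $W_\beta=\varprojlim_{\alpha<\beta}W_\alpha$ for limit $\beta$.

\begin{defn}
Throughout, $\D$ is a class of modules containing $\mathcal P_0$. Let $\A$ be the
class of acyclic complexes of projective modules, and let $\TD$ consist of those
$P\in\A$ for which $\Hom_R(P,D)$ is acyclic for all $D\in\D$. We denote by $\GD$
the class of modules isomorphic to cocycle modules of complexes from $\TD$.
\end{defn}

For $\D=\mathcal P_0$ and $\D=\FL$ we get, by definition, $\GP$ and $\DP$. If
$\D$ is the definable closure of $R_R$, i.e.\ its closure under products, direct
limits and pure submodules, then $\GD=\PGF$ by \cite[Corollary 4.5]{SS}. The
class $\GD$ is always closed under direct summands; see \cite[Theorem 2.5]{Ho}
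for $\GP$ and \cite{BO} in general.

If $P$ has projective components, then $\Ext^1(P,W)\cong H^1\Hom_R(P,W)$. Hence a
complex $W$ lies in $\TD^\perp$ if and only if $\Hom_R(P,W)$ is acyclic for all
$P\in\TD$. In particular, $\TD^\perp$ is closed under shifts, products and
summands, and has the two-out-of-three property for short exact sequences. For a
module $N$ and $P\in\A$, the cohomology groups of $\Hom_R(P,N)$ are the groups
$\Ext^1_R(Z^n(P),N)$. So $N\in\GD^\perp$ if and only if $N\in\TD^\perp$. It
follows that $\GD^\perp$ is thick, is closed under products, and contains $\D$.

Both $\A$ and $\TD$ contain the projective objects of the category of complexes
and are closed under filtrations. Given $P\in\A$, we use Kaplansky's theorem to
fix a decomposition of each $P^n$ into countably generated summands. A subcomplex
is \emph{admissible} if it is acyclic and its components are subsums of these
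decompositions. An admissible subcomplex and the corresponding quotient lie in
$\A$, and unions of chains of admissible subcomplexes are admissible. If
$\mu\ge\rho$, then each subset of $P$ of cardinality $\le\mu$ lies in an
admissible subcomplex of cardinality $\le\mu$: close it, in $\omega$ steps, under
the differential, under a choice of preimages of cocycles, and under passing to
the smallest subsums containing it. In particular, $\A$ is
$\rho$-deconstructible.

\begin{lem}\label{l:tomodules}
If a module $M$ has a special $\TD$-precover $P\to M$, then the induced map
$G=\Coker(P^{-1}\to P^0)\to M$ is a special $\GD$-precover. If every module has a
special $\TD$-precover, then $(\GD,\GD^\perp)$ is a complete hereditary cotorsion
pair.
\end{lem}

\begin{proof}
We have $G\cong Z^1(P)\in\GD$. Let $U$, $W$ and $K$ be the kernels of $P\to G$,
$P\to M$ and $G\to M$, respectively. There is an exact sequence
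$0\to U\to W\to K\to0$, so it suffices to show that $U\in\TD^\perp$. Now
$U=U'\oplus U''$, where
\[
U'=(\cdots\to P^{-2}\to P^{-1}\to\Img d^{-1}\to0),\qquad
U''=(0\to P^1\to P^2\to\cdots).
\]
The complex $U'$ is acyclic and bounded above. Any map from a complex of
projective modules to a shift of $U'$ is therefore null-homotopic, the homotopy
being constructed by descending induction. The complex $U''$ is the inverse limit
of its quotients $0\to P^1\to\cdots\to P^n\to0$. It lies in $\TD^\perp$ by the
dual Eklof Lemma, since $\mathcal P_0\subseteq\D$.

Suppose that such precovers always exist. Then each module in
${}^\perp(\GD^\perp)$ is a summand of a module in $\GD$, and so $(\GD,\GD^\perp)$
is a cotorsion pair. It is complete by Salce's lemma \cite[Lemma 5.20]{GT}, and
hereditary since $\GD^\perp$ is thick.
\end{proof}

\section{Reduced products and generation by a set}
\label{sec:zfc}

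Let $\lambda$ be an infinite regular cardinal, and let $\mathcal F$ be a proper
filter on a set $I$ closed under intersections of fewer than $\lambda$ sets. The
\emph{$\lambda$-complete reduced product} $\prod_{i\in I}D_i/\mathcal F$ is the
quotient of $\prod_{i\in I}D_i$ by the families which vanish on a set from
$\mathcal F$. It is the $\lambda$-directed colimit of the products
$\prod_{i\in X}D_i$, $X\in\mathcal F$.

Collecting local counterexamples along a filter is a device known from
\cite[Lemma 2.3]{SS08}. Used in all degrees at once, it gives the following.

\begin{lem}\label{l:small}
Let $\mu\ge\rho$ and $P\in\A$. Assume that $\Hom_R(P,Q)$ is acyclic for each
$\mu^+$-complete reduced product $Q$ of modules from $\D$. Then every element of
$P$ lies in an admissible subcomplex which belongs to $\TD$ and has cardinality
$\le\mu$.
\end{lem}

\begin{proof}
Let $I$ be the $\mu^+$-directed poset of admissible subcomplexes of cardinality
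$\le\mu$. We claim that for each $X\in I$ and $n\in\Z$ there is $Y\in I$,
$Y\supseteq X$, such that the restriction map
\[
H^{-n}\Hom_R(Y,D)\longrightarrow H^{-n}\Hom_R(X,D)
\]
is zero for all $D\in\D$.

Suppose not. For each $Y$ in $I_X=\{Y\in I\mid Y\supseteq X\}$, choose
$D_Y\in\D$ and $f_Y\colon Y^n\to D_Y$ such that $f_Yd=0$ and
$f_Y\restriction X^n$ does not factorize through $d\colon X^n\to X^{n+1}$. The
sets $I_{X'}$ with $X'\in I_X$ generate a $\mu^+$-complete filter $\mathcal F$ on
$I_X$. Put $Q=\prod D_Y/\mathcal F$. For $x\in P^n$, the element $f_Y(x)$ is
defined for $\mathcal F$-almost all $Y$, so we obtain a homomorphism
$f\colon P^n\to Q$ with $fd=0$. By assumption, $f=gd$ for some
$g\colon P^{n+1}\to Q$. As $P^{n+1}$ is projective, $g$ lifts to a family of maps
$g_Y\colon P^{n+1}\to D_Y$. For each $x\in X^n$ we have $f_Y(x)=g_Yd(x)$ for
almost all $Y$. Since $|X^n|\le\mu$, one $Y$ works for all $x\in X^n$. This
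contradicts the choice of $f_Y$ and proves the claim.

By directedness, $Y$ can be chosen independently of $n$. Start with any
$X_0\in I$ and iterate the claim to get $X_0\subseteq X_1\subseteq\cdots$ with
union $X_\omega\in I$. For $D\in\D$, the complexes $\Hom_R(X_m,D)$, $m<\omega$,
form a tower of surjections which induce zero maps in cohomology. By the Milnor
$\varprojlim^1$-sequence, its limit $\Hom_R(X_\omega,D)$ is acyclic.
\end{proof}

\begin{thm}\label{t:criterion}
Let $R$ be a ring and $\mathcal P_0\subseteq\D\subseteq\ModR$. The following
conditions are equivalent:
\begin{enumerate}
\item $\GD^\perp=\clS^\perp$ for a set $\clS$ of modules.
\item $\GD^\perp$ is closed under $\lambda$-directed colimits for some regular
$\lambda$.
\item For some regular $\lambda$, the class $\GD^\perp$ contains all
$\lambda$-complete reduced products of modules from $\D$.
\item $\TD$ is deconstructible.
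\item $\GD$ is deconstructible.
\end{enumerate}
If they hold, then $(\GD,\GD^\perp)$ is a complete hereditary cotorsion pair.
Moreover, if $\lambda$ is as in $(3)$, then $\TD$ and $\GD$ are
$\mu$-deconstructible whenever $\mu\ge\rho$ and $\mu^+\ge\lambda$.
\end{thm}

\begin{proof}
$(1)\Longrightarrow(2)$. The functor $\Ext^1_R(S,-)$ preserves $\lambda$-directed
colimits if $\lambda>|S|+\rho$.

$(2)\Longrightarrow(3)$. The class $\GD^\perp$ contains all products of modules
from $\D$.

$(3)\Longrightarrow(4)$. Let $\mu$ be as in the last sentence of the statement
and let $P\in\TD$. We build a continuous chain of admissible subcomplexes
$P_\alpha\in\TD$, starting with $P_0=0$. If $P_\alpha\ne P$, then
$P/P_\alpha\in\TD$, because $P_\alpha\subseteq P$ is a degreewise split inclusion
of complexes from $\TD$. By (3), Lemma~\ref{l:small} applies to $P/P_\alpha$ with
the induced decompositions. It gives a nonzero admissible subcomplex
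$P_{\alpha+1}/P_\alpha\in\TD$ of cardinality $\le\mu$. Since $\TD$ is closed
under filtrations, the construction continues until $P$ is exhausted.

$(4)\Longrightarrow(5)$. The functor $Z^0$ preserves unions of chains and short
exact sequences of acyclic complexes.

$(5)\Longrightarrow(1)$ follows from the Eklof Lemma. Finally, (4) yields a
complete hereditary cotorsion pair by Lemmas~\ref{l:ET} and~\ref{l:tomodules}.
\end{proof}

\begin{cor}\label{c:zfc}
Let $R$ be any ring and $\lambda$ an infinite regular cardinal. Let
$\D\supseteq\mathcal P_0$ be closed under products and $\lambda$-directed
colimits. Then $(\GD,\GD^\perp)$ is a complete hereditary cotorsion pair with
$\GD^\perp$ thick, generated by modules of cardinality at most $|R|+\lambda$.
\qed
\end{cor}

\begin{rem}
For $\lambda=\aleph_0$ and $\D$ the definable closure of $R_R$, this is the
cotorsion pair $(\PGF,\PGF^\perp)$ of \cite[Theorem 4.9]{SS}. Every definable
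$\D\supseteq\mathcal P_0$ gives $\GD\subseteq\PGF$. By contrast, every Gorenstein
projective module belongs to one of the classes in Corollary~\ref{c:zfc}: if it
is a cocycle module of $P\in\mathcal T_{\mathcal P_0}$, take
$\D=\{D\mid\Hom_R(P,D)\text{ is acyclic}\}$. By \cite{Zh}, the corollary
therefore covers classes strictly larger than $\PGF$.
\end{rem}

\section{Completeness without deconstruction}
\label{sec:complete}

A cardinal $\kappa$ is \emph{$(\kappa+2)$-strong} if it is the critical point of
an elementary embedding $j\colon V\to N$ into a transitive class $N$ with
$V_{\kappa+2}\subseteq N$. Such a $\kappa$ is inaccessible, and $j$ is the
identity on $V_\kappa$. If $\delta$ is a strong or a Woodin cardinal, then
$V_\delta$ is a model of ZFC with a proper class of these cardinals. See
\cite[\S26]{Ka} for background.

The way in which $j$ acts on an inverse limit below is modelled on Wilson's work
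on the weak Vop\v enka principle \cite{Wi}. That principle, which is stronger
than our hypothesis, was applied to localizations by Casacuberta and
Guti\'errez \cite{CG}.

\begin{lem}\label{l:split}
Let $\kappa>\rho$ be $(\kappa+2)$-strong. Let $(Y_\alpha\mid\alpha<\kappa)$ be a
continuous inverse system of complexes such that $|Y_0|<\kappa$ and
$|Y_{\alpha+1}|\le|Y_\alpha|^\rho$ for all $\alpha<\kappa$. Then
$Y_{\alpha+1}\to Y_\alpha$ is a split epimorphism for some $\alpha<\kappa$.
\end{lem}

\begin{proof}
By inaccessibility, $|Y_\alpha|<\kappa$ for all $\alpha<\kappa$, so we may assume
that $R$ and all the $Y_\alpha$ belong to $V_\kappa$. Applying $j$ to the system,
we get an inverse system $(Y'_\alpha\mid\alpha<j(\kappa))\in N$ of complexes of
$R$-modules whose restriction to $\kappa$ is the original system. By
elementarity, $Y'_\kappa=\varprojlim_{\alpha<\kappa}Y_\alpha$ in $N$. In
particular, an element $y$ of $Y'_\kappa$ is determined by the thread
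$\hat y=(y_\alpha\mid\alpha<\kappa)$ of its projections.

The sequence $j(\hat y)$ is a thread of length $j(\kappa)$. Define
\[
s\colon Y'_\kappa\longrightarrow Y'_{\kappa+1},\qquad s(y)=j(\hat y)_{\kappa+1}.
\]
This is an $R$-linear chain map, since $j$ is elementary and fixes $R$ pointwise.
For $\alpha<\kappa$, the projection of $s(y)$ to $Y_\alpha$ is
$j(\hat y)_\alpha=j(y_\alpha)=y_\alpha$. Hence $s$ is a section of
$Y'_{\kappa+1}\to Y'_\kappa$.

We check that $s\in N$. Computing in $N$, we have $|Y'_\kappa|\le2^\kappa$ and
$|Y'_{\kappa+1}|\le(2^\kappa)^\rho=2^\kappa$. So $N$ contains an injection of
$Y'_\kappa\times Y'_{\kappa+1}$ into the power set of $\kappa$. The image of the
graph of $s$ under this injection belongs to $V_{\kappa+2}\subseteq N$, whence
$s\in N$.

Thus $N$ satisfies that $Y'_{\alpha+1}\to Y'_\alpha$ is a split epimorphism for
some $\alpha<j(\kappa)$, and the lemma follows by elementarity.
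\end{proof}

We say that $\D$ has \emph{small factorizations} if every homomorphism from a
module $X$ to a module in $\D$ factorizes through a module in $\D$ of cardinality
$\le|X|+\rho$. This is true of $\mathcal P_0$, and of every class closed under
pure submodules, such as $\FL$.

\begin{thm}\label{t:complete}
Let $\D\supseteq\mathcal P_0$ have small factorizations, and let $\kappa>|R|$ be
$(\kappa+2)$-strong. Then every module $M$ of cardinality $<\kappa$ has a special
$\GD$-precover whose domain has cardinality $<\kappa$.

In particular, if there is a proper class of cardinals $\kappa$ which are
$(\kappa+2)$-strong, then $(\GP,\GP^\perp)$ and $(\DP,\DP^\perp)$ are complete
hereditary cotorsion pairs over every ring.
\end{thm}

\begin{proof}
We first show that each complex $Y\notin\TD$ admits a \emph{non-split} exact
sequence
\begin{equation}\label{eq:step}
0\longrightarrow W\longrightarrow Y^+\longrightarrow Y\longrightarrow0
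\qquad\text{with $W\in\TD^\perp$ and $|Y^+|\le|Y|^\rho$.}
\end{equation}
If $Y\notin\A$, take the special $\A$-precover provided by Lemma~\ref{l:ET} for
$\mu=\rho$. Its kernel lies in $\A^\perp\subseteq\TD^\perp$, and it does not
split since $\A$ is closed under summands.

If $Y\in\A\setminus\TD$, then $H^{-n}\Hom_R(Y,D)\ne0$ for some $n\in\Z$ and
$D\in\D$. A nonzero class is represented by a map $\Coker(Y^{n-1}\to Y^n)\to D$.
Factorizing this map, we may assume that $|D|\le|Y|+\rho$. The class then gives a
non-split extension \eqref{eq:step} in which $W$ is a shift of $D$.

Now put $Y_0=M$, let $Y_{\alpha+1}=Y_\alpha^+$ as long as $Y_\alpha\notin\TD$,
and take inverse limits at limit steps. By Lemma~\ref{l:split}, this cannot go on
for $\kappa$ steps. So $Y_\sigma\in\TD$ for some $\sigma<\kappa$, and
$|Y_\sigma|<\kappa$. The system is continuous and its successor maps are onto, so
all its maps are onto. The kernels $W_\alpha$ of $Y_\alpha\to M$ form a
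continuous inverse system with $W_0=0$, in which $W_{\alpha+1}\to W_\alpha$ is
onto and has the same kernel as $Y_{\alpha+1}\to Y_\alpha$. By the dual Eklof
Lemma, $W_\sigma\in\TD^\perp$. Thus $Y_\sigma\to M$ is a special $\TD$-precover,
and Lemma~\ref{l:tomodules} applies.
\end{proof}

\section{Gorenstein projective cotorsion pairs with no generating set}
\label{sec:noset}

A stationary subset $E$ of a regular cardinal $\kappa$ is \emph{non-reflecting}
if $E\cap\beta$ is non-stationary in $\beta$ for each $\beta<\kappa$ of
uncountable cofinality. We consider the following hypothesis.

\begin{itemize}
\item[(NR)] For each $n<\omega$, there are arbitrarily large regular cardinals
having a non-reflecting stationary subset which consists of ordinals of
cofinality $\aleph_n$.
\end{itemize}

Under $\square_\nu$, every stationary subset of $\nu^+$ contains a non-reflecting
stationary subset; see \cite{CFM}. Hence (NR) holds whenever $\square_\nu$ holds
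for arbitrarily large $\nu$. By \cite{Je}, this is the case if $V=L$.

From now on, $k=\mathbb F_2$ and unadorned tensor products are taken over $k$.
Tensor products of complexes are totalized by direct sums. We postpone the proof
of the next statement to Sections~\ref{sec:set} and~\ref{sec:mod}. The ring $B$
in it is defined explicitly at the beginning of Section~\ref{sec:mod}, without
any use of (NR).

\begin{prop}\label{p:key}
There is a Boolean ring $B$ of cardinality $\aleph_\omega$ with the following
property. If {\rm(NR)} holds, then for each regular $\lambda$ there are a
$B$-module $T$ and a $\lambda$-complete reduced power $Q=B^I/\mathcal F$ such
that
\begin{enumerate}
\item $\Ext^q_B(T,F)=0$ for all $q\ge0$ and all free $B$-modules $F$;
\item $\Hom_B(T,Q)\ne0$.
\end{enumerate}
\end{prop}

Put $\Lambda=k[x,y]/(x,y)^2$, $\Lambda'=k[\varepsilon]/(\varepsilon^2)$,
$B'=B\otimes\Lambda'$, and
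\[
R_1=B\otimes\Lambda,\qquad
R_2=\begin{pmatrix}k&B\\0&B'\end{pmatrix},
\]
where $\varepsilon$ acts on $B$ as zero. Both rings have cardinality
$\aleph_\omega$. The ring $R_1$ is commutative, and it is coherent since it is
free of finite rank over the coherent ring $B$.

\begin{thm}\label{t:noset}
Assume {\rm(NR)}. Over the commutative coherent ring $R_1$, the class $\GP$ is
not deconstructible, and $\GP^\perp\ne\clS^\perp$ for every set $\clS$ of
modules. The same holds for the class $\DP$ over $R_2$.
\end{thm}

\begin{proof}
We refute condition (3) of Theorem~\ref{t:criterion}. Fix $\lambda$, take $T$ and
$Q=B^I/\mathcal F$ from Proposition~\ref{p:key}, and let $P$ be a free resolution
of $T$ over $B$. As complexes of $k$-vector spaces, $\Hom_B(P,F)$ is contractible
for $F$ free, while $\Hom_B(P,Q)$ has the stalk complex $k$ as a direct summand.

\smallskip

\emph{The ring $R_1$.} As in \cite{Zh}, let $C$ be the complex which has in every
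degree the free $\Lambda$-module with basis $(e_r\mid r<\omega)$, with
differential $d(e_{2r})=xe_r$, $d(e_{2r+1})=ye_r$. It is acyclic, since both the
kernel and the image of $d$ equal the radical. The complex
$\Hom_\Lambda(C,\Lambda)$ is not acyclic. Indeed, the map sending $e_0$ to $y$
and the other $e_r$ to $0$ is a cocycle, whereas every coboundary sends $e_0$
into $kx$.

The complex $X=P\otimes C$ consists of free $R_1$-modules, and it is acyclic
because $C$ is contractible over $k$. Since $\Lambda$ is finite dimensional, for
each $B$-module $L$ we have
\[
\Hom_{R_1}(X,L\otimes\Lambda)\cong
\Hom_\Lambda\bigl(C,\Hom_B(P,L)\otimes\Lambda\bigr).
\]
For $L$ free the right-hand side is contractible, so
$X\in\mathcal T_{\mathcal P_0}$. For $L=Q$ it has $\Hom_\Lambda(C,\Lambda)$ as a
summand. Therefore $R_1^I/\mathcal F\cong Q\otimes\Lambda$ is not in $\GP^\perp$.

\smallskip

\emph{The ring $R_2$.} Let $C'$ be the acyclic complex with $\Lambda'$ in every
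degree and differential $\varepsilon$, and put $X'=P\otimes C'$. Let $e\in R_2$
be the lower right diagonal idempotent, so that $eR_2=eR_2e=B'$. Then $X'$ is an
acyclic complex of projective $R_2$-modules, and
$\Hom_{R_2}(X',M)\cong\Hom_{B'}(X',Me)$ for each $R_2$-module $M$.

If $M$ is flat, multiplication gives an exact sequence of $B'$-modules
\[
0\longrightarrow M(1-e)\otimes B\longrightarrow Me\longrightarrow M''
\longrightarrow0
\]
with $M''$ flat. This is clear for free $M$, and it passes to direct limits. The
module $F=M(1-e)\otimes B$ is free over $B$ and annihilated by $\varepsilon$, so
$\Hom_{B'}(X',F)\cong\Hom_{\Lambda'}(C',\Hom_B(P,F))$ is contractible. The module
$M''$ is flat, hence injective, over $\Lambda'$. Thus $\Hom_{\Lambda'}(C',M'')$
is acyclic, and so is
$\Hom_{B'}(X',M'')\cong\Hom_B(P,\Hom_{\Lambda'}(C',M''))$, as $P$ is a bounded
above complex of free modules. We conclude that $X'\in\mathcal T_{\FL}$.

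Finally, let $M=R_2^I/\mathcal F$. Then $Q$, with $\varepsilon$ acting as zero,
is a summand of $Me$. Hence $\Hom_{R_2}(X',M)$ has the non-acyclic summand
$\Hom_{\Lambda'}(C',k)$, and $M\notin\DP^\perp$.
\end{proof}

\begin{rem}
Neither closure assumption in Corollary~\ref{c:zfc} can be dropped in ZFC. The
class $\FL$ is closed under direct limits, and the class of all products of
projective modules is closed under products and defines $\GP$.

The cardinality of $R_1$ is the least possible for a coherent ring. If $R$ is
left coherent and $|R|\le\aleph_n$, then the definable closure of $R_R$ is $\FL$,
and flat modules have projective dimension $\le n+1$ by \cite{GJ}. Hence
$\GP=\PGF$.
\end{rem}

Let $\mathsf{H}$ be the theory consisting of ZFC and the assertion that there is
a proper class of cardinals $\kappa$ which are $(\kappa+2)$-strong.

\begin{cor}\label{c:indep}\
\begin{enumerate}
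\item If ZFC is consistent with a proper class of strongly compact cardinals,
then the statement `$\GP$ is deconstructible over every ring' is independent of
ZFC.
\item If $\GP$ is deconstructible over $R_1$, then $\square_\nu$ fails for all
sufficiently large $\nu$, and the axiom of determinacy holds in $L(\mathbb R)$.
\item If $\mathsf H$ is consistent, then it is consistent with ZFC that
$(\GP,\GP^\perp)$ is complete over every ring, but not generated by a set over
$R_1$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The statement follows from a proper class of strongly compact cardinals by
\cite{CS}, and it fails in $L$ by Theorem~\ref{t:noset}.

(2) The first assertion holds since (NR) fails. The second follows by Steel's
theorem \cite{St} that the failure of $\square_\nu$ at a singular strong limit
cardinal implies determinacy in $L(\mathbb R)$.

(3) By Theorems~\ref{t:criterion} and~\ref{t:complete}, it is enough to see that
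$\mathsf H$ does not prove that $\GP$ is deconstructible over $R_1$. Suppose it
does. Determinacy in $L(\mathbb R)$ yields an inner model of ZFC with a Woodin
cardinal \cite{KW}, and hence a set model of $\mathsf H$. By (2), $\mathsf H$
would prove its own consistency, contrary to G\"odel's theorem.
\end{proof}

\section{Non-reflection --- set theoretical part}
\label{sec:set}

In this section, $\theta$ is an infinite regular cardinal. Let
$c\colon\theta\to k$ be the characteristic function of the even ordinals. For
$i,j<\theta$, let $d_i\in k^\theta$ be the characteristic function of $\{i\}$,
and let $c_j\in k^\theta$ agree with $c$ below $j$ and vanish elsewhere. Denote
by $A$ the unital subalgebra of $k^\theta$ generated by all the $d_i$ and $c_j$.
Every function in $A$ is eventually constant, while $c$ is not.

Let $B_\theta=\bigotimes_{m<\theta}A$, the direct limit of the finite tensor
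powers along the unit maps. This is a Boolean ring of cardinality $\theta$. We
write $d^m_i$ and $c^m_j$ for the copies of $d_i$ and $c_j$ in the $m$th factor.
For fixed $m$, the $d^m_i$ are orthogonal idempotents, and
\begin{equation}\label{eq:dc}
d^m_ic^m_j=c(i)\,d^m_i\qquad\text{for }i<j<\theta.
\end{equation}

\begin{defn}
A subset $U$ of a $B_\theta$-module is \emph{stable} if for each $v\in U$ and
$m<\theta$ there is $w\in U$ such that
\begin{equation}\label{eq:stable}
d^m_iw=c(i)\,d^m_iv\qquad\text{for all }i<\theta.
\end{equation}
Let $S_\theta$ be the $B_\theta$-module with generators $y_\sigma$, where
$\sigma$ runs through the finite sequences in $\theta$, and relations
$d^m_iy_{\sigma^\frown m}=c(i)\,d^m_iy_\sigma$ for all $\sigma$ and all
$m,i<\theta$.
\end{defn}

We have $|S_\theta|\le\theta$. A homomorphism $S_\theta\to H$ maps the set of
generators onto a stable set. Conversely, by recursion on the length of $\sigma$,
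any element of a stable set is the image of $y_\emptyset$ under a homomorphism.
So $\Hom_{B_\theta}(S_\theta,H)=0$ if and only if no stable subset of $H$
contains a nonzero element.

The first lemma adapts the evaluation argument of Dai and Hu \cite[\S4.1]{DH}.

\begin{lem}\label{l:base}
Let $\Phi$ be an additive endofunctor of the category of $k$-vector spaces.
Assume that whenever $W$ is the union of an increasing chain of subspaces
$(W_j\mid j<\theta)$, the space $\Phi(W)$ is the union of the images of the
$\Phi(W_j)$. Then $\Hom_{B_\theta}(S_\theta,\Phi(B_\theta\otimes W))=0$ for every
vector space $W$, where $B_\theta$ acts by functoriality.
\end{lem}

\begin{proof}
Let $v$ belong to a stable subset of $\Phi(B_\theta\otimes W)$. By the assumption
on $\Phi$, there is $m<\theta$ such that $v$ comes from
$\Phi((\bigotimes_{l<m}A)\otimes W)$. Singling out the $m$th factor, write
$B_\theta\otimes W=A\otimes W'$. Then $v=\Phi(\iota)(\bar v)$ for some
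$\bar v\in\Phi(W')$, where $\iota(z)=1\otimes z$.

Choose $w$ satisfying \eqref{eq:stable} for this $m$. Let
$p_i\colon A\otimes W'\to W'$ be the evaluation at $i<\theta$. Since
$p_i\iota=\mathrm{id}$ and $p_id^m_i=p_i$, we get
\[
\Phi(p_i)(w)=c(i)\,\bar v\qquad\text{for all }i<\theta.
\]
On the other hand, $A$ is the union of the chain of subspaces $A_j$ of functions
constant on $[j,\theta)$. So $w$ comes from $\Phi(A_j\otimes W')$ for some $j$,
and $\Phi(p_i)(w)$ does not depend on $i\ge j$. As $c$ is not eventually
constant, $\bar v=0$, and thus $v=0$.
\end{proof}

For a regular cardinal $\kappa>\theta$, let $T_{\theta,\kappa}$ be the quotient
of the algebra $B_\theta^\kappa$ by the ideal of functions with bounded support.
Analogous abelian groups were used to study radicals by Dugas and G\"obel
\cite{DG}. The last step of the next proof is the classical construction of an
Ulam-type matrix from a non-reflecting set, cf.\ \cite{Haj}.

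\begin{prop}\label{p:transfer}
Let $\kappa>\theta$ be regular, and assume that $\kappa$ has a non-reflecting
stationary subset $E$ consisting of ordinals of cofinality $\theta$. If $H$ is a
$B_\theta$-module with $|H|<\kappa$ and $\Hom_{B_\theta}(S_\theta,H)=0$, then
$\Hom_{B_\theta}(T_{\theta,\kappa},H)=0$.
\end{prop}

\begin{proof}
Suppose that $h\colon B_\theta^\kappa\to H$ is a nonzero homomorphism vanishing
on the functions with bounded support. Call $X\subseteq\kappa$ \emph{null} if $h$
vanishes on all functions supported in $X$. The null sets form a proper ideal
which contains the bounded sets.

\smallskip

Step 1: \emph{The union $X$ of an increasing chain $(X_j\mid j<\theta)$ of null
sets is null.} It suffices to show that the set $U$ of all $h(t)$, with $t$
supported in $X$, is stable. For $\beta\in X$, let $p(\beta)$ be the least $j$
with $\beta\in X_j$. Given $t$ supported in $X$ and $m<\theta$, put
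$t'(\beta)=c^m_{p(\beta)}t(\beta)$ for $\beta\in X$, and $t'(\beta)=0$ otherwise.
By \eqref{eq:dc}, the function $d^m_it'-c(i)d^m_it$ is supported in the null set
$X_i$. Hence $v=h(t)$ and $w=h(t')\in U$ satisfy \eqref{eq:stable}.

\smallskip

Step 2: \emph{There is no family of $\kappa$ pairwise disjoint non-null sets.}
Let $U$ be the set of those $v\in H$ for which there is a family, indexed by
$\kappa$, of functions with pairwise disjoint supports which $h$ all sends to
$v$. Since $\kappa>|H|$ is regular, $\kappa$ disjoint non-null sets would produce
a nonzero element of $U$. So it again suffices to show that $U$ is stable.

Let $v\in U$ and $m<\theta$. Reindex a family witnessing $v\in U$ as
$(t_{\xi,i}\mid\xi<\kappa,\ i<\theta)$, and form the pointwise sums
\[
t'_\xi=\sum_{i<\theta}c(i)\,d^m_i\,t_{\xi,i}\qquad(\xi<\kappa).
\]
They are well defined and have pairwise disjoint supports. By orthogonality,
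$d^m_it'_\xi=c(i)d^m_it_{\xi,i}$, so each $w=h(t'_\xi)$ satisfies
\eqref{eq:stable}. Some value $w$ is attained for $\kappa$ many $\xi$, and this
$w$ lies in $U$.

\smallskip

Step 3. For $\delta\in E$, fix a strictly increasing cofinal map
$\eta_\delta\colon\theta\to\delta$, and take the functions
$g_\beta\colon E\cap\beta\to\theta$, $\beta<\kappa$, from Lemma~\ref{l:ladders}.
Put
\[
X(\delta,i)=\{\beta\mid\delta<\beta<\kappa,\ g_\beta(\delta)\le i\}
\qquad(\delta\in E,\ i<\theta).
\]
For fixed $\delta$, these sets increase with $i$, and their union is the non-null
interval $(\delta,\kappa)$. By Step~1, some $X(\delta,i_\delta)$ is non-null. By
Fodor's lemma, there is a stationary $E'\subseteq E$ on which $i_\delta$ has a
constant value $i$ and $\eta_\delta(i)$ has a constant value $\gamma$.

Let $\delta,\delta'\in E'$ be distinct. If $\beta$ belonged to both $X(\delta,i)$
and $X(\delta',i)$, then $\gamma$ would lie in the tails of both $\eta_\delta$
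and $\eta_{\delta'}$ determined by $g_\beta$, but these tails are disjoint. So
the sets $X(\delta,i)$, $\delta\in E'$, are pairwise disjoint and non-null. This
contradicts Step~2.
\end{proof}

\section{Non-reflection --- modules}
\label{sec:mod}

We abbreviate $B_{\aleph_n}$ and $S_{\aleph_n}$ to $B_n$ and $S_n$, and define
\[
B=\bigotimes_{n<\omega}B_n,\qquad B_{<n}=\bigotimes_{l<n}B_l.
\]
The ring $B$ is Boolean and has cardinality $\aleph_\omega$.

Assume (NR) and fix a regular cardinal $\lambda$. Recursively choose regular
cardinals $\kappa_n$ such that $\kappa_n$ has a non-reflecting stationary set of
ordinals of cofinality $\aleph_n$ and
\[
\kappa_n>\lambda+2^{\nu_n},\qquad\text{where }
\nu_n=\aleph_\omega+\sum_{l<n}2^{\kappa_l}.
\]
Put $T_n=T_{\aleph_n,\kappa_n}$. This is a commutative $B_n$-algebra of
cardinality $\le2^{\kappa_n}$.

For $L\in\{S_n,T_n\}$, choose a free resolution of $L$ over $B_n$ whose terms
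have rank $\le|L|+\aleph_n$, and let $P(L)$ be the complex obtained from it by
applying $-\otimes_{B_n}B$. Suppose that $C$ is a complex of $B$-modules with
$H^q(C)=0$ for $q<s$. Replacing $C$ by its quasi-isomorphic truncation in degrees
$\ge s$, we see that
\begin{equation}\label{eq:lowest}
H^q\Hom_B(P(L),C)\cong
\begin{cases}
0&\text{if }q<s,\\
\Hom_{B_n}(L,H^s(C))&\text{if }q=s.
\end{cases}
\end{equation}

Let $J,J'\subseteq\omega$ be finite sets such that each element of $J$ is smaller
than each element of $J'$. We put
\[
P_{J,J'}=\Bigl(\bigotimes_{n\in J}P(T_n)\Bigr)\otimes_B
\Bigl(\bigotimes_{n\in J'}P(S_n)\Bigr),
\]
where all the tensor products are over $B$, and the empty one is $B$.

\begin{lem}\label{l:depth}
If $F$ is a free $B$-module, then $H^q\Hom_B(P_{J,J'},F)=0$ for all
$q<|J|+|J'|$.
\end{lem}

\begin{proof}
We argue for all $F$ simultaneously, by induction on $r=|J|+|J'|$ and, for fixed
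$r$, by induction on $|J|$. The case $r=0$ is trivial, so let $r>0$.

\smallskip

Case 1: $J=\emptyset$. Put $n=\max J'$ and
$C=\Hom_B(P_{\emptyset,J'\setminus\{n\}},F)$. By induction, $C$ has no
cohomology below degree $r-1$. By adjunction and \eqref{eq:lowest}, we have to
show that $\Hom_{B_n}(S_n,H^{r-1}(C))=0$.

The complex $P_{\emptyset,J'\setminus\{n\}}$ is induced from a complex $P'$ of
free $B_{<n}$-modules of rank $<\aleph_n$. (If $J'=\{n\}$, then $P'=B_{<n}$.) For
a vector space $W$, put
\[
\Phi(W)=H^{r-1}\Hom_{B_{<n}}(P',B_{<n}\otimes W).
\]
If $W$ is the union of an increasing chain $(W_j\mid j<\aleph_n)$, then every
cocycle takes its values in some $B_{<n}\otimes W_j$, by the bound on the ranks.
So $\Phi$ satisfies the assumption of Lemma~\ref{l:base} for $\theta=\aleph_n$.
As a module over $B_{<n}\otimes B_n$, we can write
$F=B_{<n}\otimes B_n\otimes W$. Then $H^{r-1}(C)\cong\Phi(B_n\otimes W)$ as
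$B_n$-modules, and Lemma~\ref{l:base} gives the required vanishing.

\smallskip

Case 2: $J\ne\emptyset$. Put $n=\max J$ and
\[
H(F)=H^{r-1}\Hom_B(P_{J\setminus\{n\},J'},F).
\]
By induction on $r$, the cohomology of this Hom complex vanishes in lower
degrees. By \eqref{eq:lowest}, we have to show that $\Hom_{B_n}(T_n,H(F))=0$. The
inductive hypothesis for the pair $(J\setminus\{n\},J'\cup\{n\})$, together with
\eqref{eq:lowest}, tells us that $\Hom_{B_n}(S_n,H(F))=0$ for every free $F$.

The terms of $P_{J\setminus\{n\},J'}$ have rank $\le\nu_n$. If $F$ also has rank
$\le\nu_n$, then $|H(F)|\le2^{\nu_n}<\kappa_n$, and Proposition~\ref{p:transfer}
applies.

Now let $F$ be arbitrary, and let $f\colon T_n\to H(F)$ be a homomorphism and
$t\in T_n$. A cocycle representing $f(t)$ takes its values in a free direct
summand $F_0$ of $F$ of rank $\le\nu_n$. Thus $f(t)$ lies in the direct summand
$H(F_0)$ of $H(F)$. The composition of $f$ with the projection onto $H(F_0)$ is
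zero by the previous paragraph, so $f(t)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Let $T=\bigotimes_{n<\omega}T_n$. This $B$-algebra is the direct limit of the
algebras
\[
T^{(m)}=T_0\otimes\cdots\otimes T_{m-1}\otimes\bigotimes_{n\ge m}B_n
\qquad(m<\omega).
\]
By the K\"unneth formula over $k$, the complex $P_{\{0,\dots,m-1\},\emptyset}$ is
a free resolution of $T^{(m)}$. Hence $\Ext^q_B(T^{(m)},F)=0$ for $F$ free and
$q<m$, by Lemma~\ref{l:depth}. Given $q\ge0$, consider the telescope sequence
\[
0\longrightarrow\bigoplus_{m>q}T^{(m)}\longrightarrow\bigoplus_{m>q}T^{(m)}
\longrightarrow T\longrightarrow0.
\]
Both $\Ext^{q-1}_B(-,F)$ and $\Ext^q_B(-,F)$ vanish on the direct sum, so
$\Ext^q_B(T,F)=0$. This proves (1).

Let $I=\prod_{n<\omega}\kappa_n$, and let $\mathcal F$ be the filter on $I$
generated by the sets $\prod_{n<\omega}[\alpha_n,\kappa_n)$ with
$\alpha_n<\kappa_n$. It is proper, and it is $\lambda$-complete because each
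$\kappa_n$ is regular and greater than $\lambda$. Put $Q=B^I/\mathcal F$.
Composition with the projection $I\to\kappa_n$ defines a $B_n$-algebra
homomorphism $B_n^{\kappa_n}\to Q$. It kills the functions with bounded support,
so it factorizes through $T_n$. Together, these maps give a unital $B$-algebra
homomorphism $T\to Q$. As $Q\ne0$, this proves (2).
\end{proof}

\appendix

\section{Two standard constructions}

The first is the small object argument of Eklof and Trlifaj \cite{ET}. We include
the proof because the cardinal estimate is essential in Theorem~\ref{t:complete}.

\begin{lem}\label{l:ET}
Let $\mu\ge\rho$. Let $\C$ be a $\mu$-deconstructible class of complexes which is
closed under filtrations and contains the projective objects. Then each complex
$Y$ has a special $\C$-precover $P\to Y$ with $|P|\le|Y|^\mu$.
\end{lem}

\begin{proof}
Put $\nu=|Y|^\mu$, so that $\nu^\mu=\nu\ge2^\mu$. Up to isomorphism, there are at
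most $2^\mu$ complexes $C\in\C$ of cardinality $\le\mu$. For each of them, fix an
exact sequence $0\to K_C\to F_C\to C\to0$ with $F_C$ a projective object of
cardinality $\le\mu$. Similarly, take $0\to W_0\to F\to Y\to0$ with $F$ a
projective object and $|F|\le\nu$.

Define a continuous chain $(W_\alpha\mid\alpha\le\mu^+)$, where $W_{\alpha+1}$ is
obtained from $W_\alpha$ by attaching a copy of $F_C$ along each map
$K_C\to W_\alpha$, for all $C$. By induction, $|W_\alpha|\le\nu$. Put
$W=W_{\mu^+}$. Every map $K_C\to W$ has its image in some $W_\alpha$ with
$\alpha<\mu^+$, so it extends to $F_C$. Thus $\Ext^1(C,W)=0$ for all our $C$, and
$W\in\C^\perp$ by the Eklof Lemma.

Let $P$ be the pushout of $F\leftarrow W_0\to W$. Then $|P|\le\nu$ and
$P/W\cong Y$. Moreover, $P\in\C$, since $F\in\C$ and $P/F\cong W/W_0$ is filtered
by complexes from $\C$.
\end{proof}

The second is the usual freeness property of ladder systems on non-reflecting
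sets, cf.\ \cite{EM}.

\begin{lem}\label{l:ladders}
Let $\theta<\kappa$ be infinite regular cardinals, and let $E\subseteq\kappa$ be
a non-reflecting stationary set of ordinals of cofinality $\theta$. Let
$\eta_\delta\colon\theta\to\delta$, $\delta\in E$, be strictly increasing cofinal
maps. Then for each $\beta<\kappa$ there is $g_\beta\colon E\cap\beta\to\theta$
such that the tails $\{\eta_\delta(i)\mid g_\beta(\delta)\le i<\theta\}$,
$\delta\in E\cap\beta$, are pairwise disjoint.
\end{lem}

\begin{proof}
We use induction on $\beta$. At a successor $\beta=\delta+1$, there is nothing to
do unless $\delta\in E$. In that case, for $\delta'\in E\cap\delta$, the set
$\Img(\eta_\delta)\cap\delta'$ has cardinality $<\theta$, so it is bounded in
$\delta'$. Choose $g_\beta(\delta')\ge g_\delta(\delta')$ so that the tail of
$\eta_{\delta'}$ lies above this set, and put $g_\beta(\delta)=0$.

If $\beta$ is a limit ordinal, take a closed unbounded set $C\subseteq\beta$
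which contains $0$ and is disjoint from $E$. It exists by non-reflection if
$\cf(\beta)>\aleph_0$; otherwise use a cofinal $\omega$-sequence of successor
ordinals. Each $\delta\in E\cap\beta$ lies strictly between two consecutive
elements $\gamma<\gamma'$ of $C$. Choose $g_\beta(\delta)\ge g_{\gamma'}(\delta)$
so that the tail of $\eta_\delta$ lies above $\gamma$.
\end{proof}

\end{document}
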